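\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks[4]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\n}{\nabla}
\newcommand{\D}{{\bf D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\scal}{\operatorname{scal}}

\begin{document}
\title[Blow up criteria for the spinor flow]{First order blow up criteria for the spinor flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Wang proved that the spinor flow on a closed manifold continues as long as the second covariant derivative of the spinor field is bounded. We show that in dimensions at most four the first derivative suffices, and that it only has to satisfy a scale invariant integrability condition in time. In all dimensions we obtain an integral criterion involving the first derivative and the Ricci curvature, as well as pointwise derivative estimates which assume nothing about the second derivative. The main case is dimension four, where hyperk\"ahler ALE bubbles must be excluded. We do this with a logarithmic estimate for the periods of a triple of self-dual forms built from the spinor.
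\end{abstract}

\maketitle

\section{Introduction}
\noindent Let $M^n$ be a closed connected spin manifold, $n\geq2$. Ammann, Weiss and Witt \cite{AWW} associated to a metric $g$ and a $g$-spinor field $\phi$ of length one the {\em spinorial energy}
\[
\mathcal{E}(g,\phi)=\frac12\int_M|\n\phi|^2\,dv_g .
\]
When $n\geq 3$, a pair is critical exactly if $\phi$ is parallel. The negative gradient flow of $\mathcal E$ is the {\em spinor flow}
\begin{equation}\label{flow}
\begin{cases}
\partial_t g_{jk}=\frac14\n_i\mathcal T_{ijk}+\frac12\langle\n_j\phi,\n_k\phi\rangle-\frac14|\n\phi|^2g_{jk},\\
\partial_t\phi=\Delta\phi+|\n\phi|^2\phi,
\end{cases}
\end{equation}
where $\mathcal T_{ijk}$ is the symmetrization in $j,k$ of $\langle (e_i\wedge e_j)\cdot\phi,\n_k\phi\rangle$. Short time existence and uniqueness are proved in \cite{AWW}. Solutions on Berger spheres are studied in \cite{Wi}, and smoothing estimates for related flows with flux in \cite{CP}.

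Finite time singularities do occur, so one would like to know which quantities detect them. Schiemanowski \cite{Sc} showed on surfaces that $|\n^2\phi|$ must become unbounded. He and Wang \cite{HW} proved this in every dimension. They changed \eqref{flow} by diffeomorphisms into a perturbed Ricci flow, the system \eqref{mflow} below, and derived $L^2$ estimates for it from bounds on $|Rm|$, $|\n\phi|$ and $|\n^2\phi|$. The purpose of this paper is to remove $\n^2\phi$ from the hypotheses. We start with the estimates.

\begin{thm}\label{estimates}
Let $(g(t),\phi(t))$ solve \eqref{mflow}, and let $K,a,r>0$. Suppose $|Rm|+|\n\phi|^2\leq K$ on $\Omega=B_{g(0)}(p,\frac r{\sqrt K})\times[0,\frac aK]$. Then for each $k\geq0$ there is $C=C(n,a,k,r)$ such that
\[
|\n^kRm|\leq \frac{CK}{t^{k/2}},\qquad |\n^{k+1}\phi|\leq \frac{C}{t^{k/2}}\,\sup_\Omega|\n\phi|
\]
on $B_{g(0)}(p,\frac r{2\sqrt K})\times(0,\frac aK]$.
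\end{thm}

It is important for us that the second estimate is linear in $\n\phi$. A first consequence is the following criterion.

\begin{thm}\label{general}
Let $(g(t),\phi(t))$, $0\leq t<T<\infty$, be a spinor flow on $M^n$. If
\[
\int_0^T\sup_M\big(|Ric|+|\n\phi|^2\big)\,dt<\infty,
\]
then the flow extends beyond $T$. For $n\leq3$ the term $|Ric|$ may be omitted.
\end{thm}

Since $|Ric|+|\n\phi|^2\leq C|\n^2\phi|$, this contains the criterion of \cite{HW}. The last assertion rests on the fact that Ricci-flat metrics are flat when $n\leq3$. This fails in dimension four, where a bound on $\n\phi$ leaves room for bubbles such as the Eguchi--Hanson space. Our main result shows that they cannot form in finite time.

\begin{thm}\label{main}
Let $(g(t),\phi(t))$, $0\leq t<T<\infty$, be a spinor flow on a closed spin four-manifold $M$. If
\begin{equation}\label{hyp}
\int_0^T\Big(\sup_{M\times[0,t]}|\n\phi|^2\Big)\,dt<\infty,
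\end{equation}
then the flow extends beyond $T$. In particular, the flow exists as long as $|\n\phi|$ is bounded.
\end{thm}

No assumption is made on the curvature, the injectivity radius or the chirality of $\phi$. Condition \eqref{hyp} is invariant under parabolic rescaling. It holds if $|\n\phi|^2\leq C(T-t)^{-1}|\log(T-t)|^{-1-\epsilon}$ near $T$ for some $\epsilon>0$. For $n\geq3$ the round sphere with a Killing spinor has $\mathcal T=0$ and shrinks homothetically with $|\n\phi|^2=c/(T-t)$. So the exponent $2$ cannot be lowered in Theorems \ref{general} and \ref{main}. We do not know whether $|Ric|$ can be omitted when $n\geq5$.

Theorem \ref{general} is a spinorial counterpart of results of \v Se\v sum \cite{Se} for the Ricci flow and of Lotay--Wei \cite{LW} and Chen \cite{Ch} for flows of $G_2$-structures. A linear estimate for the torsion also appears in \cite{Ch}. The closest predecessor of Theorem \ref{main} is the theorem of Fine and Yao \cite{FY} that the hypersymplectic flow continues while its torsion is bounded. We follow their route to an ALE bubble, through Chen's form of Perelman's entropy estimate \cite{Ch,Pe}, an $L^2$ curvature bound in the spirit of Simon \cite{Si} and Bamler--Zhang \cite{BZ}, and Kronheimer's classification \cite{Kr}. Their flow preserves the cohomology classes of three closed forms, and this is what excludes the bubble. The spinor flow has no such conservation law. We also mention the recent preprint \cite{OA}, which treats four-dimensional Ricci flows with bounded scalar curvature by an analysis of bubble trees. That result does not apply to \eqref{mflow}, and our argument is different.

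In dimension four the spinor determines, near a bubble, three self-dual forms $\omega_a$ which are not closed. Their periods over a small $2$-cycle change at a rate governed by the self-dual curvature (compare \cite{DO} for the Ricci flow), for which we have no useful bound. We remove this term by applying a resolvent of the Hodge Laplacian to $\omega_a$. At curvature scale $r$, the periods of the corrected forms over a cycle of area $r^2$ change at a rate of at most $r^2\log(1/r)$ times an integrable function of time. The logarithm comes from using an inequality of Brezis--Gallouet type \cite{BrG} twice. As in \cite{BKM}, one logarithm is just small enough to prevent blow up.

In \S\ref{s:prelim} we fix notation and derive the evolution equation of $\n\phi$. Theorem \ref{estimates} is proved in \S\ref{s:pointwise} and Theorem \ref{general} in \S\ref{s:general}. In \S\ref{s:integral} we draw the consequences of \eqref{hyp}, in \S\ref{s:forms} we construct the corrected forms, and in \S\ref{s:four} we prove Theorem \ref{main}. The appendix \S\ref{s:app} contains the interpolation inequalities.

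\section{Preliminaries on the spinor flow}\label{s:prelim}
\noindent We use the conventions of \cite{AWW,HW}. Thus $\langle\cdot,\cdot\rangle$ is the real inner product on spinors, $\D=e_i\cdot\n_i$ is the Dirac operator, $\Delta=\n_i\n_i$, and repeated indices are summed. We write $\|\cdot\|_p$ for the $L^p$ norm at a fixed time, and put
\[
\tau=\n\phi .
\]
Let $\R_{jk}=[\n_j,\n_k]$ be the curvature of the spinor bundle. The identities $|\tau|^2=-\langle\phi,\Delta\phi\rangle$ and $e_k\cdot\R_{jk}\phi=-\frac12Ric(e_j)\cdot\phi$ show that $Ric$ is a linear expression in $\n\tau$, and that
\begin{equation}\label{basic}
|\tau|^2+|Ric|\leq C|\n\tau| .
\end{equation}
The symbol $S*S'$ stands for a bilinear expression whose coefficients are fixed smooth equivariant functions of $\phi$, and $\phi*S$ for a linear one. Differentiating a coefficient produces one derivative of $\phi$.

Let $h=\partial_tg$, and let $D_t$ be the time derivative computed in orthonormal frames moving by $\partial_te_i=-\frac12h(e_i)$. On spinors this is the Bourguignon--Gauduchon derivative \cite{BG} used in \eqref{flow}. We have
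\begin{equation}\label{comm}
D_t\n S=\n D_tS+h*\n S+\n h*S .
\end{equation}
By \cite[\S3]{HW}, pulling back \eqref{flow} along the flow of $-\frac18\langle\phi,e_i\cdot\D\phi\rangle e_i$ gives a system of the form
\begin{equation}\label{mflow}
\begin{cases}
\partial_tg=-\frac18Ric+\tau*\tau,\\
D_t\phi=\dv\tau+\frac1{32}\B+\tau*\tau,
\end{cases}
\end{equation}
where $\dv\tau=\n_l\tau_l$ and
\[
\B=\langle\phi,e_i\cdot e_l\cdot\n_j\tau_l\rangle\,(e_j\wedge e_i)\cdot\phi .
\]
The hypotheses of Theorems \ref{general} and \ref{main} are unaffected by this change, so we work with \eqref{mflow} from now on. We use two results of He and Wang \cite[Theorems 1.1 and 1.2]{HW}.

\begin{itemize}
\item[(HW1)] If a solution of \eqref{mflow} has $|Rm|,|\tau|^2,|\n\tau|\leq1$ on $B_{g(0)}(p,1)\times[0,1]$, then at time $t\in(0,1]$ the averages of $|\n^kRm|^2$ and $|\n^{k+1}\tau|^2$ over $B_{g(0)}(p,\frac12)$ are at most $C(n,k)t^{-k}$.
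\item[(HW2)] A solution of \eqref{flow} or \eqref{mflow} on $M\times[0,T)$, $T<\infty$, with $|\n\tau|$ bounded extends beyond $T$.
\end{itemize}

\begin{lem}\label{evolution}
Along \eqref{mflow} we have
\begin{align}
D_t\tau&=\tfrac1{16}\Delta\tau+\n\big(\tfrac{15}{16}\dv\tau+\tfrac1{32}\B\big)+Rm*\tau+\tau*\n\tau+\tau*\tau*\tau,\label{taueq}\\
D_tRm&=\tfrac1{16}\Delta Rm+Rm*Rm+Rm*\tau*\tau+\phi*\n^2(\tau*\tau).\label{rmeq}
\end{align}
Moreover,
\begin{gather}
|h|+|D_t\phi|\leq C|\n\tau|,\qquad |\n h|+|D_t\tau|\leq C(|\n^2\tau|+|\tau||\n\tau|),\label{speed}\\
|\n\B|\leq n|\n^2\tau|+C|\tau||\n\tau|.\label{Bbound}
\end{gather}
\end{lem}
\begin{proof}
Differentiating the local formula for the spinor connection in time gives
\[
D_t\tau_k=\n_kD_t\phi+\tfrac14\n_ih_{jk}\,(e_i\wedge e_j)\cdot\phi-\tfrac12h_{kl}\tau_l .
\]
Together with \eqref{basic} and \eqref{mflow} this gives \eqref{speed}. By the second Bianchi identity, $\n_l\R_{lk}=-\frac12\n_iRic_{jk}\,e_i\wedge e_j$. So the Ricci part of $h$ contributes $\frac1{16}(\n_l\R_{lk})\phi$ to the middle term. Taking the divergence of $\R_{lk}\phi=\n_l\tau_k-\n_k\tau_l$, we find
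\[
(\n_l\R_{lk})\phi=\Delta\tau_k-\n_k\dv\tau+Rm*\tau ,
\]
and \eqref{taueq} follows. Equation \eqref{rmeq} is the usual variation formula for $Rm$, as in \cite[\S3]{HW}.

Write $\B=\sum_j(e_j\wedge b_j)\cdot\phi$ with $b_j=\langle\phi,e_i\cdot e_l\cdot\n_j\tau_l\rangle e_i$. The spinors $e_i\cdot\phi$ are orthonormal, so $|b_j|\leq\sqrt n|\n_j\tau|$, and hence $|\B|\leq\sum_j|b_j|\leq n|\n\tau|$. The same computation applied to the leading term of $\n\B$ gives \eqref{Bbound}.
\end{proof}

\section{Pointwise estimates of derivatives}\label{s:pointwise}
\noindent Let $\mathcal P(x,s,\rho)=B_{g(s-\rho^2)}(x,\rho)\times[s-\rho^2,s]$. We first keep an assumption on $\n\tau$.

\begin{lem}\label{linear}
Suppose $|Rm|+|\tau|^2\leq\kappa\leq1$ and $|\n\tau|\leq1$ on $\mathcal P=\mathcal P(x,s,1)$. Then at $(x,s)$ we have
\[
|\n^k\tau|\leq C(n,k)\sup_{\mathcal P}|\tau|,\qquad |\n^kRm|\leq C(n,k)\kappa .
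\]
\end{lem}
\begin{proof}
The metrics are uniformly equivalent on $\mathcal P$. By (HW1), Kato's inequality and the volume normalized local Sobolev inequality \cite{SC}, all covariant derivatives of $Rm$ and $\phi$ are bounded pointwise on a smaller cylinder of definite size. Pull the solution back to a ball of radius $c(n)$ in $T_xM$ by the exponential map of $g(s)$, and trivialize the bundles radially. Then $g$ and $\phi$ have bounded derivatives of all orders in space and time. So \eqref{taueq} is a homogeneous linear system for $\tau$ whose coefficients are bounded in every $C^m$.

For a unit covector $\xi$, the principal symbol of this system preserves the space of elements $\xi\otimes\psi$, and acts on the quotient as $\frac1{16}$. On the subspace it is
\[
\psi\mapsto\psi+\tfrac1{32}\langle\phi,e_i\cdot\xi\cdot\psi\rangle(\xi\wedge e_i)\cdot\phi ,
\]
which differs from the identity by at most $\frac1{32}$ in norm. All eigenvalues therefore have real part at least $\frac1{16}$, and the system is uniformly parabolic in the sense of Petrovskii. The interior estimates for such systems \cite{Fr} give the first inequality on a smaller cylinder. There $\n^2(\tau*\tau)$ is $O(\kappa)$ in every $C^m$, and the interior estimates applied to \eqref{rmeq} give the second.
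\end{proof}

\begin{proof}[Proof of Theorem \ref{estimates}]
Rescale so that $K=1$. Then $|h|\leq C$ on $\Omega$. Put
\[
d(y,s)=\min\{1,\ r-d_{g(0)}(p,y),\ \sqrt s\}.
\]
There is $c=c(n,a)\in(0,1)$ such that $\mathcal P(y,s,c\,d(y,s))$ lies in $\Omega$ and $d\geq\frac12d(y,s)$ on it.

Let $(y,s)$ maximize $d^2|\n\tau|$ over $\overline\Omega$. We may assume that the maximum is positive. Set $\Lambda=|\n\tau|(y,s)$ and $\rho=(4\Lambda)^{-1/2}$. If $\rho\geq c\,d(y,s)$, the maximum is at most $C$. Otherwise $\rho<1$ and $|\n\tau|\leq\rho^{-2}$ on $\mathcal P(y,s,\rho)$. Lemma \ref{linear} at scale $\rho$ then gives $\Lambda\leq C\rho^{-1}=2C\sqrt\Lambda$, so $\Lambda\leq C$. In both cases $d^2|\n\tau|\leq C$ on $\Omega$.

On the smaller cylinder of the theorem, $d$ is comparable to $\sqrt t$. Apply Lemma \ref{linear} there at the scale $\rho=c'd$, with $c'$ small and $\kappa=\rho^2$.
\end{proof}

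\section{Long time existence in general dimensions}\label{s:general}
\noindent Consider a solution on $M\times[0,T)$, $T<\infty$, which does not extend, and let
\[
K(t)=\sup_{M\times[0,t]}\big(|Rm|+|\tau|^2\big).
\]
By Theorem \ref{estimates} and (HW2), $K(t)\to\infty$ as $t\to T$. If $K\geq K(t)$ is a constant with $Kt\geq1$, then at time $t$ Theorem \ref{estimates} gives
\begin{equation}\label{shi}
|\n^kRm|\leq C_kK^{1+k/2},\qquad|\n^k\tau|\leq C_kK^{k/2}\sup_{M\times[t-1/K,\,t]}|\tau| .
\end{equation}
By Lemma \ref{evolution} it follows that $K'(t)\leq CK(t)^2$ for almost every $t$ near $T$. Hence
\begin{equation}\label{rate}
K(t)\geq\frac c{T-t}\qquad\text{for $t$ near $T$.}
\end{equation}
For large integers $j$, let $t_j$ be the first time at which $K(t)=4^j$.

\begin{proof}[Proof of Theorem \ref{general}]
Suppose the flow does not extend. Choose $x_j$ with $(|Rm|+|\tau|^2)(x_j,t_j)=4^j$. Rescale the flow parabolically by $4^j$ and move $t_j$ to $0$. By \eqref{shi} and \eqref{speed}, $|\tau|^2$ is uniformly Lipschitz in time on $M\times[-1,0]$. Scale invariance gives $\int_{-1}^0\sup_M|\tau|^2dt\to0$, so $\tau\to0$ uniformly on $M\times[-1,0]$. By \eqref{shi} and \eqref{basic}, at time $0$ we have $\sup_M|Ric|\to0$, while $|Rm|(x_j)\to1$. This is impossible for $n\leq3$.

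For $n\geq4$ the hypothesis gives $\int_0^T\sup_M|h|\,dt<\infty$. So for each $\epsilon>0$ there is $s<T$ with $e^{-\epsilon}g(s)\leq g(t)\leq e^\epsilon g(s)$ for all $t\in[s,T)$. Consequently, for every $\rho>0$, the volume of the $\rho$-ball about $x_j$ in $4^jg(t_j)$ tends to the Euclidean value. A subsequence of $(M,4^jg(t_j),x_j)$ thus converges smoothly to a complete Ricci-flat manifold with volume ratio one. By the Bishop--Gromov theorem it is $\mathbb R^n$, contradicting $|Rm|(x_j)\to1$.
\end{proof}

\section{Integral estimates in dimension four}\label{s:integral}
\noindent From now on $n=4$. In this section we assume \eqref{hyp} and set
\[
\Theta(t)=\max\Big\{1,\sup_{M\times[0,t]}|\tau|\Big\}.
\]
This function is nondecreasing and $\int_0^T\Theta^2dt<\infty$. Constants may depend on the solution, but not on $t$.

\begin{lem}\label{energy}
We have
\[
\sup_{t<T}\big(\|Rm\|_2+\|\n\tau\|_2\big)<\infty,\qquad\int_0^T\|\n^2\tau\|_2^2\,dt<\infty .
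\]
\end{lem}
\begin{proof}
Let $Z=\|Rm\|_2+\|\n\tau\|_2$. The Chern--Gauss--Bonnet formula
\[
32\pi^2\chi(M)=\int\big(|Rm|^2-4|Ric|^2+\scal^2\big)
\]
and \eqref{basic} give $Z^2\leq C(1+\|\n\tau\|_2^2)$. We write $O$ for any quantity bounded in absolute value by $C\Theta Z(\|\n^2\tau\|_2+\Theta Z)$. By \eqref{GN},
\[
\int(|Rm|+|\n\tau|)|\n\tau|^2\leq Z\|\n\tau\|_4^2=O .
\]
Put $u=\frac{15}{16}\dv\tau+\frac1{32}\B$. The last three terms of \eqref{taueq} have $L^2$ norm at most $C\Theta Z$. So \eqref{comm} and \eqref{speed} give
\[
\frac12\frac d{dt}\|\n\tau\|_2^2=-\int\langle\Delta\tau,D_t\tau\rangle+O=-\frac1{16}\|\Delta\tau\|_2^2-\int\langle\Delta\tau,\n u\rangle+O .
\]
By \eqref{bochner}, $\|\Delta\tau\|_2^2=\|\n^2\tau\|_2^2+O$. Integrating by parts twice and commuting derivatives,
\[
\int\langle\Delta\tau,\n u\rangle=\int\langle\n\dv\tau,\n u\rangle+\int\big(Rm*\n\tau*u+Rm*\tau*\n u\big),
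\]
and the last integral is $O$. Using \eqref{Bbound} with $n=4$, we obtain
\begin{align*}
\frac12\frac d{dt}\|\n\tau\|_2^2&\leq-\frac1{16}\|\n^2\tau\|_2^2-\frac{15}{16}\|\n\dv\tau\|_2^2+\frac18\|\n\dv\tau\|_2\|\n^2\tau\|_2+O\\
&\leq-\frac1{32}\|\n^2\tau\|_2^2+O .
\end{align*}
Therefore
\[
\frac d{dt}\|\n\tau\|_2^2+\frac1{32}\|\n^2\tau\|_2^2\leq C\Theta^2\big(1+\|\n\tau\|_2^2\big),
\]
and Gronwall's inequality applies.
\end{proof}

\begin{lem}\label{sobolev}
There is $C$ such that for all $t<T$ and $\bar\Theta\geq\Theta(t)$, the metric $\bar\Theta^2g(t)$ satisfies $\|u\|_4^2\leq C(\|\n u\|_2^2+\|u\|_2^2)$ for all smooth functions $u$.
\end{lem}
\begin{proof}
Let $\mu(g,s)$ be Perelman's entropy. Chen \cite[\S3]{Ch} showed that along any flow $\partial_tg=-2Ric+E$ on a closed manifold,
\[
\mu(g(t),s)\geq\mu(g(0),s+t)-\frac18\int_0^t(s+t-t')\sup_M|E(t')|^2\,dt' .
\]
After a linear change of time this applies to \eqref{mflow}, and gives
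\[
\mu(g(t),s)\geq\mu\big(g(0),s+\tfrac t{16}\big)-C\int_0^t(s+t-t')\Theta(t')^4\,dt' .
\]
Let $s\leq\bar\Theta^{-2}$. Since $\Theta$ is nondecreasing, $(s+t-t')\Theta(t')^2\leq1+\int_0^T\Theta^2$, so the integral is bounded. Also $\mu(g(0),\cdot)$ is bounded below on $(0,1+T]$. Hence in the metric $\bar\Theta^2g(t)$, for $\|u\|_2=1$ and $0<s\leq1$,
\[
\int u^2\log u^2\leq s\int\big(4|\n u|^2+\scal\,u^2\big)-2\log s+C .
\]
In this metric $|\tau|\leq1$, so the Lichnerowicz formula gives
\[
\int\scal\,u^2\leq4\int|\D(u\phi)|^2\leq C\int(|\n u|^2+u^2).
\]
The resulting family of logarithmic Sobolev inequalities implies the Sobolev inequality \cite[\S\S2.2, 2.4]{Da}.
\end{proof}

Fix constants $C_0,C_1,\dots$. We call a solution of \eqref{mflow} on $M\times I$, with $I$ a compact interval, {\em admissible at scale} $r\in(0,\frac13]$ if at all times in $I$:
\begin{itemize}
\item[(A1)] $|\tau|\leq1$ and $\|Rm\|_2+\|\n\tau\|_2\leq C_0$;
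\item[(A2)] $\|u\|_4^2\leq C_0(\|\n u\|_2^2+\|u\|_2^2)$ for all smooth functions $u$;
\item[(A3)] $|\n^kRm|\leq C_kr^{-2-k}$ and $|\n^k\tau|\leq C_kr^{-k}$ for all $k\geq0$.
\end{itemize}
No upper bound on the volume is assumed. Condition (A2) implies $\Vol B(x,\rho)\geq c\rho^4$ for $\rho\leq1$ \cite[Lemma 2.2]{He}. By \cite{CGT} it follows that
\begin{equation}\label{inj}
\operatorname{inj}(M,g(t))\geq c\min\{1,\|Rm\|_\infty^{-1/2}\}\geq c'r .
\end{equation}
For an admissible solution we write
\[
\ell=\log(1/r)\geq1,\qquad Y(t)=1+\|\n^2\tau\|_2 .
\]

\begin{prop}\label{windows}
Suppose \eqref{hyp} holds and the flow does not extend. Then there is a sequence of solutions on $M\times[a_N,b_N]$, admissible with the same constants at scales $r_N\to0$, such that
\begin{gather}
r_N^2\|Rm(a_N)\|_\infty\to0,\qquad r_N^2\|Rm(b_N)\|_\infty\to1,\label{ends}\\
\log(1/r_N)\int_{a_N}^{b_N}Y^2\,dt\to0 .\label{small}
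\end{gather}
\end{prop}
\begin{proof}
We use $K(t)$ and $t_j$ from \S\ref{s:general}. Since $(T-t)\Theta(t)^2\leq\int_t^T\Theta^2\to0$, \eqref{rate} shows that $2^{-j}\Theta(t_j)\to0$. By Lemma \ref{energy}, the measure $\nu=(\Theta^2+\|\n^2\tau\|_2^2)\,dt$ on $[0,T)$ is finite.

Fix $N$ and let $J$ be large. The ratios $\Theta(t_j)/\Theta(t_{j-N})$, $J<j\leq2J$, are at least $1$, and their product is at most $\Theta(t_{2J})^N\leq4^{NJ}$. So at least $J/2$ of them are at most $16^N$. On the other hand,
\[
\sum_{J<j\leq2J}\nu([t_{j-N},t_j])\leq N\nu([t_{J-N},T)).
\]
Hence there is $j\in(J,2J]$ with
\[
\Theta(t_j)\leq16^N\Theta(t_{j-N}),\qquad j\,\nu([t_{j-N},t_j])\leq4N\nu([t_{J-N},T)).
\]
Choose $J\geq 2N$ so large that the last quantity is at most $16^{-2N}/N$.

Rescale the flow on $[t_{j-N},t_j]$ parabolically by $\Theta(t_j)^2$. Call the new interval $[a_N,b_N]$, and put $r_N=2^{-j}\Theta(t_j)$. The norms in (A1) are scale invariant. So Lemmas \ref{energy} and \ref{sobolev} and \eqref{shi} show that this solution is admissible at scale $r_N$ for large $N$. The maximum of $|Rm|+|\tau|^2$ is $4^{-N}r_N^{-2}$ at time $a_N$ and $r_N^{-2}$ at time $b_N$, which gives \eqref{ends}. Finally $\|\n^2\tau\|_2^2\,dt$ is scale invariant and $\log(1/r_N)\leq j$. Therefore
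\[
\log(1/r_N)\int_{a_N}^{b_N}Y^2dt\leq2j\Big(\Theta(t_j)^2(t_j-t_{j-N})+\int_{t_{j-N}}^{t_j}\|\n^2\tau\|_2^2\,dt\Big)\leq\frac2N ,
\]
where the middle expression refers to the original flow.
\end{proof}

\section{Estimates of self-dual forms}\label{s:forms}
\noindent In this section and the next, constants depend only on $C_0,C_1,\dots$ unless stated otherwise. Orient $M$ and write $\phi=\phi_++\phi_-$, labelling the half spinor bundles $\Sigma^\pm$ so that $\Lambda^\mp$ acts trivially on $\Sigma^\pm$. Reversing the orientation exchanges the signs and does not affect \eqref{mflow}. Let $\star$ be the Hodge star and $P^\pm$ the projections onto $\Lambda^\pm$. We put
\[
U_s=\{|\phi_+|^2>s\}\subset M\times I,
\]
and use the same symbol for the time slices of this set.

The spinor bundle has a parallel quaternionic structure $J_1,J_2,J_3$ commuting with Clifford multiplication. On $U_0$ the forms
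\[
\omega_a(v,v')=|\phi_+|^{-2}\langle(v\wedge v')\cdot\phi_+,J_a\phi_+\rangle,\qquad a=1,2,3,
\]
are the K\"ahler forms of an almost hyperk\"ahler structure. They are an orthogonal frame of $\Lambda^+$ with $|\omega_a|^2=2$. In what follows the coefficients of $*$ need only be defined for $\phi_+\neq0$. They are then bounded on $U_{1/4}$, with all their derivatives in $\phi$. For example, $\n\omega_a=\phi*\tau$.

\begin{lem}\label{omegadot}
On $U_0$ we have $\partial_t\omega_a=d\alpha_a+V_{ab}\omega_b+E_a$, where
\[
\alpha_a=\phi*\tau,\qquad V_{ab}=\phi*\n\tau+\tau*\tau,\qquad E_a=\tau*\tau .
\]
\end{lem}
\begin{proof}
Write $(h\circ\omega)_{ij}=h_{ik}\omega_{kj}+h_{jk}\omega_{ik}$. Then $\partial_t\omega_a=D_t\omega_a+\frac12h\circ\omega_a$, and $D_t\omega_a=\phi*D_t\phi$ is self-dual. Hence
\[
P^-\partial_t\omega_a=-\tfrac1{16}P^-(Ric\circ\omega_a)+\tau*\tau .
\]
The off-diagonal block of the curvature operator on $\Lambda^+\oplus\Lambda^-$ is the trace-free Ricci tensor. So $P^-(Ric\circ\omega_a)$ is a universal multiple of $P^-Rm(\omega_a)$. Up to a nonzero universal factor, the three $2$-forms $Rm(\omega_a)$ are the components of the curvature of the bundle $\Lambda^+$ in the frame $\omega$. Each is the differential of a connection form, plus terms quadratic in the connection forms, and the connection forms are of type $\phi*\tau$. Thus a constant multiple $\alpha_a$ of the $a$-th connection form satisfies $P^-(\partial_t\omega_a-d\alpha_a)=\tau*\tau$. We call this term $E_a$, and define $V$ by $V_{ab}\omega_b=P^+(\partial_t\omega_a-d\alpha_a)$.
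\end{proof}

The term $V$ contains the self-dual curvature, and may be as large as $1/r$. The next proposition, which is the key estimate of the paper, removes it.

\begin{prop}\label{key}
For each $\epsilon\in(0,1)$ there is $C$ with the following property. For every solution admissible at scale $r$, there are smooth time dependent triples $\sigma,\Psi$ of $2$-forms and $\beta$ of $1$-forms on $U_{3/4}$ such that $\partial_t\sigma=d\beta+\Psi$ and
\[
|\sigma-\omega|\leq\epsilon,\qquad|d\sigma|\leq C\sqrt\ell\,Y,\qquad|\Psi|\leq C\ell\,Y^2 .
\]
\end{prop}
\begin{proof}
We construct one component at a time. Let $v$ be a standard basis vector of $\mathbb R^3$. We look for a form $\sigma=f_a\omega_a$, with $f:M\times I\to\mathbb R^3$ close to $v$. Put $H=|\n\tau|$ and $G=|\n^2\tau|+H$. By (A1), \eqref{basic} and \eqref{GN},
\begin{equation}\label{HG}
\|H\|_2\leq C,\quad\|H\|_4^2+\|G\|_2\leq CY,\quad\|\tau\|_p\leq C\ \ (4\leq p\leq\infty).
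\end{equation}
By \eqref{speed}, $|h|+|D_t\phi|\leq CH$ and $|\n h|+|D_t\tau|\leq CG$.

\smallskip
{\em Step 1: definition of $f$.} The Hodge Laplacian on self-dual forms is $\Delta_d=-2P^+d\star d$. On $U_0$ it takes the form
\[
\Delta_d(f_a\omega_a)=(-\Delta f+Qf)_a\,\omega_a,\qquad Qf=\tau*\n f+\n\tau*f+\tau*\tau*f .
\]
Let $\chi$ be a fixed smooth function of $|\phi_+|^2$ which is supported in $U_{1/4}$ and equals $1$ on $U_{1/2}$. For a constant $\lambda\geq1$, define $L=-\Delta+\chi Q+\lambda$ on all of $M$. Integrating the term $\n\tau*f$ by parts, we get
\begin{equation}\label{weak}
\begin{split}
\int\langle Lf,u\rangle=\int\Big(&\langle\n f,\n u\rangle+\lambda\langle f,u\rangle\\
&+\tau*\n f*u+\tau*f*\n u+\tau*\tau*f*u\Big).
\end{split}
\end{equation}
Since $|\tau|\leq1$, for large $\lambda$ we have
\begin{equation}\label{coercive}
\int\langle Lu,u\rangle\geq\tfrac12\|\n u\|_2^2+\tfrac\lambda2\|u\|_2^2 .
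\end{equation}
So $Lf=\lambda v$ has a unique solution at each time, and it is smooth on $M\times I$.

Let $w=f-v$. Then $|Lw|=|\chi Qv|\leq CH$. By \eqref{coercive} and (A2), $\|w\|_2\leq C/\lambda$ and $\|\n w\|_2+\|w\|_4\leq C\lambda^{-1/2}$. For $p\geq4$, take $u=|w|^{p-2}w$ in \eqref{weak} and discard the term $\lambda|w|^p$. The Cauchy inequality gives
\[
\int|w|^{p-2}|\n w|^2\leq Cp^2\int\big(|w|^p+|\tau|^2|w|^{p-2}\big).
\]
By (A2) and \eqref{HG}, $\|w\|_{2p}^p\leq Cp^4(\|w\|_p^p+\|w\|_p^{p-2})$. Iterating over $p=4,8,16,\dots$ yields
\[
\|w\|_\infty\leq C\max\{\|w\|_4,\|w\|_4^\theta\},\qquad\theta=\prod_{k\geq2}(1-2^{1-k})>0 .
\]
None of these constants depends on $\lambda$. We fix $\lambda$ so large that $|w|\leq\epsilon/3$, which gives the first estimate. From now on constants may depend on $\lambda$.

\smallskip
{\em Step 2: space derivatives of $f$.} We have $\Delta f=\chi Qf+\lambda w$, so $\|\Delta f\|_2\leq C$. By \eqref{W22} and \eqref{GN},
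\begin{equation}\label{f1}
\|\n f\|_2+\|\n f\|_4+\|\n^2f\|_2\leq C .
\end{equation}
The commutator of $\Delta$ and $\n$ on functions involves only $Ric$. Hence
\[
|\Delta\n f|\leq C\big(|\n^2f|+(1+H)|\n f|+G\big),
\]
and $\|(1-\Delta)\n f\|_2\leq CY$. By (A3), \eqref{inj} and interior elliptic estimates on balls of radius $cr$, we also have the crude bounds $|\n^kf|\leq C(k)r^{-k}$. Apply Lemma \ref{log} to $\n f$ with $s=r^3$, and then \eqref{W22} and \eqref{GN} to $\n f$. This gives
\begin{equation}\label{f2}
\|\n f\|_\infty+\|\n^3f\|_2+\|\n^2f\|_4\leq C\sqrt\ell\,Y .
\end{equation}
Since $|d\sigma|\leq C(|\n f|+|\tau|)$ on $U_{1/2}$, the second estimate follows.

\smallskip
{\em Step 3: the time derivative $\dot f$.} Fix $u$ independent of time, and differentiate $\int\langle Lf-\lambda v,u\rangle=0$ in the form \eqref{weak}. We obtain
\begin{align*}
\Big|\int\langle L\dot f,u\rangle\Big|&\leq C\int\Big(H|\n f||\n u|+G\big(|\n f||u|+|\n u|+|u|\big)\Big)\\
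&\leq CY\big(\|\n u\|_2+\|u\|_2\big),
\end{align*}
by \eqref{HG}, \eqref{f1} and (A2). Taking for $u$ the value of $\dot f$ at the given time, we get
\begin{equation}\label{f3}
\|\dot f\|_2+\|\n\dot f\|_2+\|\dot f\|_4\leq CY .
\end{equation}
Moreover $L\dot f=-(\partial_tL)f$, and by (A3) the $k$-th derivatives of the right side are $O(r^{-4-k})$. Interior estimates and \eqref{f3} give the crude bounds
\begin{equation}\label{crude}
|\n^k\dot f|\leq C(k)\,Yr^{-2-k}.
\end{equation}

\smallskip
{\em Step 4: the time derivative of $\sigma$.} By Lemma \ref{omegadot},
\begin{equation}\label{sigmadot}
\partial_t\sigma=d\beta+\zeta_a\omega_a+E,
\end{equation}
where $\beta=f_a\alpha_a$, $\zeta_b=\dot f_b+f_aV_{ab}$, and
\[
E=f_aE_a-df_a\wedge\alpha_a=\tau*\n f+\tau*\tau*f .
\]
We set $\Psi=\zeta_a\omega_a+E$. By \eqref{f2}, $|E|\leq C\sqrt\ell\,Y$ on $U_{1/2}$, so it remains to bound $\zeta$. Taking norms over $U_{1/2}$, we see from \eqref{HG}, \eqref{f1} and \eqref{f3} that
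\begin{equation}\label{zeta1}
\|\zeta\|_2+\|\zeta\|_4+\|\n\zeta\|_2\leq CY .
\end{equation}

On $U_{1/2}$ the equation $Lf=\lambda v$ says that $-2P^+d\star d\sigma=-\lambda w_a\omega_a$. We differentiate this in time. The derivatives of $P^+$ and $\star$ are linear in $h$. By \eqref{sigmadot}, $\partial_td\sigma=d(\zeta_a\omega_a)+dE$; note that $\beta$ has dropped out. Thus
\[
\Delta_d(\zeta_a\omega_a)=2P^+d\star dE+h*\n d\sigma+\n h*d\sigma-\lambda\,\partial_t(w_a\omega_a).
\]
Now $|\n d\sigma|\leq C(|\n^2f|+|\n f|+H)$ and $|\partial_t(w_a\omega_a)|\leq C(|\dot f|+H)$. Expanding $\n^2E$ and moving $Q\zeta$ to the right side, we arrive at
\[
|\Delta\zeta|\leq C\Big(|\n^3f|+H|\n^2f|+(1+|\n f|)G+H^2+|\dot f|+|\n\zeta|+H|\zeta|\Big).
\]
By \eqref{HG}, \eqref{f2}, \eqref{f3} and \eqref{zeta1}, each term has norm at most $C\sqrt\ell\,Y^2$ in $L^2(U_{1/2})$.

Let $\eta$ be a fixed smooth function of $|\phi_+|^2$ which is supported in $U_{1/2}$ and equals $1$ on $U_{3/4}$. Then $|\n\eta|\leq C$ and $|\Delta\eta|\leq CH$. Using \eqref{zeta1} again, and also \eqref{crude} and (A3), we get
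\[
\|(1-\Delta)(\eta\zeta)\|_2\leq C\sqrt\ell\,Y^2,\qquad\|(1-\Delta)(\eta\zeta)\|_\infty\leq CYr^{-4}.
\]
Lemma \ref{log} with $s=r^4$ gives $\|\eta\zeta\|_\infty\leq C\ell\,Y^2$, which proves the third estimate.
\end{proof}

\section{Long time existence in dimension four}\label{s:four}
\noindent We will find a small cycle of self-intersection $-2$ at time $b_N$ and follow it back to time $a_N$, where no such cycle can exist. The flow may stretch the cycle, so it has to be replaced repeatedly by a holomorphic curve in the bubble.

\subsection{Bubbles and their curves}
\begin{lem}\label{limits}
Let $(g_k,\phi_k)$ be time slices of solutions admissible at scales $r_k\to0$, and let $x_k\in M$. A subsequence of $(M,r_k^{-2}g_k,x_k)$ converges smoothly to a complete manifold $X$ with $|Rm|\leq C_0$ and injectivity radius at least $c$. Either $X=\mathbb R^4$, or the following holds for one of the two orientations of $M$. The function $|\phi_{k,+}|$ tends to $1$ locally uniformly, and $r_k^{-2}\omega$ converges to a triple of K\"ahler forms making $X$ a hyperk\"ahler ALE space. The intersection form of $X$ is even and negative definite, and there is a class of square $-2$.
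\end{lem}
\begin{proof}
The limit exists by (A3) and \eqref{inj}. It satisfies $\int|Rm|^2<\infty$ and $\Vol B(x,\rho)\geq c\rho^4$ for all $\rho$. After rescaling, $\tau$ and all its derivatives are $O(r_k)$. Hence $X$ is Ricci-flat, and we may assume that $|\phi_{k,\pm}|$ converge to constants. If the limit of $|\phi_{k,+}|$ is positive, then $r_k^{-2}\omega$ subconverges to a parallel frame of $\Lambda^+$, and likewise for the other sign. If both limits are positive, $X$ is flat. A flat $X$ is $\mathbb R^4$, because of its volume growth.

If $X$ is not flat, it is therefore hyperk\"ahler for one orientation. It has one end by the splitting theorem, and it is ALE by \cite[Theorem 1.5]{BKN}. By Kronheimer's theorem \cite{Kr}, it is diffeomorphic to the minimal resolution of $\mathbb C^2/\Gamma$, where $\Gamma\subset SU(2)$ is the group at infinity. This group is nontrivial by the Bishop--Gromov theorem. So the intersection form is the negative of an ADE Cartan matrix.
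\end{proof}

The next fact is known from the theory of ALE spaces. We include a short proof.

\begin{lem}\label{curve}
Let $X$ be a hyperk\"ahler ALE four-manifold with K\"ahler triple $\omega$, and let $\theta\in H_2(X;\mathbb Z)$ have square $-2$. For one of the parallel complex structures, $\theta$ is represented by a compact effective divisor. Its support is connected, and its area, counted with multiplicity, is at most $|\int_\theta\omega|$.
\end{lem}
\begin{proof}
Take a Hermitian line bundle $\mathcal L$ with a unitary connection, both trivialized outside a compact set, whose relative Chern class is dual to $\theta$. Let $F$ be the curvature and $\rho$ the distance from a fixed point. The bundle $\Lambda^+$ is flat and trivial, so $\Delta_du=-2F^+$ consists of three scalar Poisson equations. It has a solution $u=O(\rho^{-2})$. Adding $d^*u=O(\rho^{-3})$ to the connection makes it anti-self-dual.

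Let $\dot H^1$ denote the completion of the compactly supported sections in the norm $\|\n\cdot\|_2$. The twisted Dirac operator
\[
\D^+:\dot H^1(\Sigma^+\otimes\mathcal L)\to L^2(\Sigma^-\otimes\mathcal L)
\]
is Fredholm (see \cite{Ba}). It is injective because $\D^-\D^+=\n^*\n$. The untwisted operator is also surjective, since $\scal=0$ excludes $L^2$ harmonic spinors. By the relative index theorem \cite{GL}, the twisted operator has index $\frac12\theta\cdot\theta=-1$. So the $L^2$ kernel of $\D^-$ has complex dimension one.

Minimizing the Dirichlet energy, we find a section $s$ of $\mathcal L$ with $\n^*\n s=0$ and $\n s\in L^2$, which tends to $1$ at infinity. The parallel sections $\psi$ of $\Sigma^+$ form a space of complex dimension two, and $\psi\mapsto\D^+(\psi\otimes s)$ maps it linearly to the $L^2$ kernel of $\D^-$. Hence $e_i\cdot\psi\otimes\n_is=0$ for some $\psi\neq0$. This says that $s$ is holomorphic for the parallel complex structure whose $(1,0)$-forms annihilate $\psi$. The zero divisor of $s$ is compact and represents $\theta$. Its area is the period of the corresponding K\"ahler form, which is at most $|\int_\theta\omega|$.

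Each connected component of the divisor has positive area, hence a nonzero class, hence square at most $-2$. Since $\theta\cdot\theta=-2$, there is only one component.
\end{proof}

\subsection{Replacement of cycles}
An {\em $(R,r)$-cycle} at time $t$ is an integral $2$-cycle $\gamma$ in $M$ whose homology class has square $-2$, and which has mass at most $Rr^2$ and support of diameter at most $Rr$ with respect to $g(t)$.

\begin{lem}\label{replace}
For every $A>0$ there is $R=R(A)$ such that for every $R'>0$ there are $r_0,C'>0$ with the following property. Consider a time slice of a solution admissible at scale $r\leq r_0$. Let $\gamma$ be an $(R',r)$-cycle supported in $U_{3/4}$ with $|\int_\gamma\omega|\leq Ar^2$. Then there are an $(R,r)$-cycle $\gamma'$ and an integral $3$-current $W$ of mass at most $C'r^3$, both supported in $U_{9/10}$, with $\partial W=\gamma-\gamma'$.
\end{lem}
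The point is that $R$ does not depend on $R'$.
\begin{proof}
The limits in Lemma \ref{limits} have uniformly bounded geometry. By the monotonicity formula, a connected compact holomorphic curve of area at most $A$ in any of them has diameter at most some $D=D(A)$. Set $R=2\max\{A,D\}$.

Suppose the statement fails for some $R'$. Then there are counterexamples $\gamma_k$ with $r_k\to0$ and $C'=k$. Apply Lemma \ref{limits} with base points on $\gamma_k$, and transfer the $\gamma_k$ to the limit $X$. They have bounded mass and lie in a fixed compact set. By the compactness theorem and the isoperimetric inequality for integral currents \cite[4.2.17, 4.4.2]{Fe}, a subsequence converges to an integral cycle $\gamma_\infty$, and $\gamma_k-\gamma_\infty=\partial W_k$ with $W_k$ supported in a fixed compact set and of mass tending to zero.

The class of $\gamma_\infty$ has square $-2$. So $X\neq\mathbb R^4$, and the orientation in Lemma \ref{limits} is the given one, since the intersection form for the other is positive definite. Also $|\int_{\gamma_\infty}\omega|\leq A$. By Lemma \ref{curve}, $\gamma_\infty-\gamma'=\partial W_\infty$ for a connected holomorphic curve $\gamma'$ of area at most $A$ and a compactly supported integral current $W_\infty$. Transfer $\gamma'$ and $W_k+W_\infty$ back to $M$. For large $k$ they lie in $U_{9/10}$, the first is an $(R,r_k)$-cycle, and the second has mass $O(r_k^3)$. This is a contradiction.
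\end{proof}

\subsection{Proof of Theorem \ref{main}}
Suppose that the flow does not extend, and take the solutions of Proposition \ref{windows}. We write $r=r_N$ and $I=[a_N,b_N]$.

Apply Lemma \ref{limits} at the times $b_N$, with base points where $|Rm|$ is maximal. By \eqref{ends} the limit is not flat. Pass to the subsequence, and orient $M$ as in that lemma. Transferring a curve from Lemma \ref{curve}, we get constants $R_0,A_0$ and, for all large $N$, an $(R_0,r)$-cycle $\gamma_0$ at time $b_N$ which is supported in $U_{9/10}$ and satisfies $|\int_{\gamma_0}\omega|\leq A_0r^2$.

We now fix constants in the following order, all independent of $N$. Let $A=A_0+3$ and $R=\max\{R_0,R(A)\}$. Take $r_0,C'$ from Lemma \ref{replace} for $R'=2R$. Then take $\sigma$ from Proposition \ref{key}, with $\epsilon$ so small that
\begin{equation}\label{close}
\Big|\int_\gamma(\sigma-\omega)\Big|\leq r^2\quad\text{for every $(2R,r)$-cycle $\gamma$ in $U_{3/4}$.}
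\end{equation}
By \eqref{speed} and (A3), $|h|+|D_t\phi|\leq C/r$. So there is $\delta>0$ such that, over a time interval of length at most $\delta r$, the metric changes by a factor of at most $2$ and $|\phi_+|^2$ changes by at most $\frac1{10}$. Hence:
\begin{itemize}
\item[($\dagger$)] an $(R,r)$-cycle in $U_{9/10}$ at time $s$ is a $(2R,r)$-cycle in $U_{3/4}$ at all times of $I\cap[s-\delta r,s]$.
\end{itemize}

Next we choose times $b_N=s_0\geq s_1\geq\dots\geq s_{m+1}=a_N$ with
\begin{equation}\label{times}
s_i-s_{i+1}\leq\delta r,\qquad\sum_{i=1}^mY(s_i)\leq\frac4{\delta r}\int_IY\,dt .
\end{equation}
If $|I|\leq\delta r$, take $m=0$. Otherwise divide $I$ into $m$ equal intervals of length between $\delta r/4$ and $\delta r/2$, and choose in each a time at which $Y$ does not exceed its mean over that interval.

Let $N$ be large. We construct inductively $(R,r)$-cycles $\gamma_i$ in $U_{9/10}$ at the times $s_i$, $1\leq i\leq m$, such that $\gamma_{i-1}-\gamma_i$ bounds a current $W_i$ in $U_{9/10}$ of mass at most $C'r^3$ at time $s_i$. Suppose this has been done for all indices less than $i$. By ($\dagger$), Proposition \ref{key} and Stokes' theorem,
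\begin{align*}
\Big|\int_{\gamma_l}\sigma(s_{l+1})-\int_{\gamma_l}\sigma(s_l)\Big|&\leq Cr^2\ell\int_{s_{l+1}}^{s_l}Y^2dt&&(0\leq l<i),\\
\Big|\int_{\gamma_{l-1}}\sigma(s_l)-\int_{\gamma_l}\sigma(s_l)\Big|=\Big|\int_{W_l}d\sigma\Big|&\leq Cr^3\sqrt\ell\,Y(s_l)&&(1\leq l<i).
\end{align*}
Add these inequalities, and use \eqref{times} and $\ell,Y\geq1$. We get
\[
\Big|\int_{\gamma_{i-1}}\sigma(s_i)-\int_{\gamma_0}\sigma(s_0)\Big|\leq Cr^2\,\ell\int_IY^2dt ,
\]
with $C$ independent of $i$ and $N$. By \eqref{small} the right side is at most $r^2$ for large $N$. Applying \eqref{close} at both ends gives
\[
\Big|\int_{\gamma_{i-1}}\omega(s_i)\Big|\leq(A_0+3)r^2=Ar^2 .
\]
So Lemma \ref{replace} applies to $\gamma_{i-1}$ at time $s_i$, and produces $\gamma_i$ and $W_i$. This completes the induction.

By ($\dagger$), $\gamma_m$ is a $(2R,r)$-cycle at time $a_N$. But \eqref{ends} and \eqref{inj} show that $\operatorname{inj}(M,g(a_N))/r\to\infty$. For large $N$ the cycle $\gamma_m$ therefore lies in a contractible ball, and its homology class vanishes. This is impossible, since the class has square $-2$. \qed

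\section{Appendix: Interpolation lemmas}\label{s:app}
\noindent Here $S$ is a tensor field, possibly with values in spinors or in $\mathbb R^3$, on a closed Riemannian manifold. The first lemma is standard; compare \cite[\S12]{Ha}.

\begin{lem}
With constants depending only on the dimension and the type of $S$,
\begin{gather}
\|\n S\|_4^2\leq C\|S\|_\infty\|\n^2S\|_2,\label{GN}\\
\Big|\|\n^2S\|_2^2-\|\Delta S\|_2^2\Big|\leq C\int\big(|Rm||\n S|^2+|Rm|^2|S|^2\big),\label{bochner}\\
\|\n^2S\|_2\leq C\big(\|\Delta S\|_2+\|Rm\|_2\|S\|_\infty\big).\label{W22}
\end{gather}
\end{lem}
\begin{proof}
Integration by parts gives $\int|\n S|^4\leq C\int|S||\n S|^2|\n^2S|$, and \eqref{GN} follows. The antisymmetric part of $\n^2S$ is $Rm*S$, so
\[
\int|\n^2S|^2=\int\langle\n_i\n_jS,\n_j\n_iS\rangle+\int Rm*Rm*S*S .
\]
Integrating by parts twice and commuting once turns the first integral on the right into $\int|\Delta S|^2+\int Rm*\n S*\n S$. This proves \eqref{bochner}. Finally, by \eqref{GN}, $\int|Rm||\n S|^2\leq C\|Rm\|_2\|S\|_\infty\|\n^2S\|_2$, and \eqref{W22} follows by absorption.
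\end{proof}

The second is a version of the Brezis--Gallouet inequality \cite{BrG} which needs only a Sobolev constant.

\begin{lem}\label{log}
Suppose a closed four-manifold satisfies {\rm(A2)}. Then there is $C=C(C_0)$ such that for $0<s\leq\frac12$,
\[
\|S\|_\infty\leq C\sqrt{\log(1/s)}\,\|(1-\Delta)S\|_2+s\,\|(1-\Delta)S\|_\infty .
\]
\end{lem}
\begin{proof}
Let $P=1-\Delta$. By Kato's inequality, $e^{-uP}$ is dominated by the corresponding scalar semigroup. It is therefore a contraction on $L^\infty$, and (A2) implies $\|e^{-uP}\|_{1\to\infty}\leq Cu^{-2}e^{-u/2}$ \cite[\S2.4]{Da}. Since $P$ is self-adjoint,
\begin{align*}
\|P^{-1}e^{-sP}\|_{2\to\infty}^2&=\|P^{-2}e^{-2sP}\|_{1\to\infty}\leq\int_0^\infty u\,\|e^{-(u+2s)P}\|_{1\to\infty}\,du\\
&\leq C\int_0^\infty\frac{u\,e^{-u/2}}{(u+2s)^2}\,du\leq C\log(1/s).
\end{align*}
Now use $S=P^{-1}e^{-sP}(PS)+\int_0^se^{-uP}(PS)\,du$.
\end{proof}

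\end{document}
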